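\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\rd}{\mathbb{R}^d}
\newcommand{\rdd}{\mathbb{R}^{2d}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\Fs}{\mathcal{F}_\sigma}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\HS}{\mathrm{HS}}

\begin{document}

\title[Integrability of the Born--Jordan distribution]{On the integrability threshold of the Born--Jordan distribution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Born--Jordan distribution is used in place of the Wigner distribution because it damps interferences. We measure the total effect of this damping on an arbitrary signal of finite energy. The Wigner distribution of such a signal need not belong to any $L^p$ with $p<2$. We prove that in dimension $d=2$ the Born--Jordan distribution always belongs to $L^p$ for $8/5<p<\infty$, and that the exponent $8/5$ cannot be lowered. Dually, $8/3$ is the critical Lebesgue exponent for the symbols of $L^2$-bounded Born--Jordan operators. The threshold is the same for the Choi--Williams distribution and for every smooth product kernel with mild decay. In dimension $d\geq3$ we place it between $4d/(2d+1)$ and $8d/(4d+1)$. The proofs rest on a bilinear Hilbert--Schmidt estimate for operators whose spreading functions live near the cone $y\cdot\eta=0$.
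\end{abstract}

\maketitle

\section{Introduction}
The cross-Wigner distribution of two signals $f,g\in L^2(\rd)$ is
\[
W(f,g)(x,\omega)=\int_{\rd}f\big(x+\tfrac y2\big)\overline{g\big(x-\tfrac y2\big)}e^{-2\pi iy\cdot\omega}\,dy .
\]
If $f$ has $n$ components, then $Wf=W(f,f)$ contains $n$ meaningful terms and about $n^2$ interference terms of the same size. The classical remedy is to filter $W(f,g)$ with a \emph{product kernel}. Given a bounded function $\Phi$ on $\R$, one defines $Q_\Phi(f,g)\in L^2(\rdd)$ by
\[
\Fs Q_\Phi(f,g)(y,\eta)=\Phi(y\cdot\eta)\,\Fs W(f,g)(y,\eta),
\]
where $\Fs$ is the symplectic Fourier transform, and one sets $Q_\Phi f=Q_\Phi(f,f)$. The choice $\Phi(t)=\sin(\pi t)/(\pi t)$ gives the Born--Jordan distribution \cite{cohen}, which we denote by $Q$. A Gaussian $\Phi$ gives the Choi--Williams distribution \cite{choi}.

In this paper we ask for which exponents $p$ one has
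\begin{equation}\label{main}
\|Q_\Phi(f,g)\|_{L^p(\rdd)}\leq C\|f\|_{L^2}\|g\|_{L^2},\qquad f,g\in L^2(\rd).
\end{equation}
The range which detects interferences is $p<2$. Indeed, the cross terms of a complicated signal have small amplitude and cover a large volume. For this reason the Wigner distribution satisfies \eqref{main} for no $p<2$ \cite{simon}.

\subsection{Earlier results}
Boggiatto, De Donno and Oliaro \cite{bdo} explained the damping of a single cross term by writing $Q$ as an average of $\tau$-Wigner distributions. Cordero, de Gosson and Nicola \cite{cgn} pointed out the lack of a quantitative explanation valid for general signals, and gave one in terms of regularity. They showed that $Qf$ has two more derivatives than $Wf$ in the directions outside the cone $y\cdot\eta=0$, whereas no overall smoothing takes place in the scale of modulation spaces. They also proposed the study of other functions $\Phi$, expecting better results from the Gaussian. See \cite{cgn2,cgdn} for developments in this direction.

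For $p\geq2$ the estimate \eqref{main} for $Q$ is by now understood. If $d\geq2$, Lieb's inequality \cite{lieb} and the averaging formula give it for $2\leq p<2d/(d-2)$; see \cite{bdo,sst}. Stra, Svela and Trapasso \cite{sst} proved that it fails for larger $p$, and for $p=\infty$ when $d=2$. Wang \cite{wang} recently obtained the endpoint $p=2d/(d-2)$ for $d\geq3$. Below $p=2$ each $\tau$-Wigner distribution is unbounded, so that any estimate has to come from the averaging itself.

\subsection{Description of the results}
We call $\Phi\in C^\infty(\R)$ \emph{admissible} if, for some $\gamma>1/2$,
\[
|\Phi^{(k)}(t)|\leq C_k(1+|t|)^{-\gamma},\qquad k=0,1,2,\dots
\]
The Born--Jordan and Choi--Williams kernels are admissible, and so are the higher order Born--Jordan kernels of \cite{cgdn}. Our main result finds the exact threshold in dimension two, that is, for images.

\begin{theorem}\label{teo1}
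Let $d=2$ and let $\Phi\neq0$ be admissible. Then \eqref{main} holds for $8/5<p\leq2$. For $1\leq p<8/5$ there exists $f\in L^2(\R^2)$ with $Q_\Phi f\notin L^p(\R^4)$.
\end{theorem}

In terms of noise reduction, the theorem says that for $\|f\|_{L^2}=1$, $0<\lambda\leq1$ and $\eps>0$,
\[
\int_{\{|Qf|\leq\lambda\}}|Qf|^2\leq C_\eps\lambda^{2/5-\eps},
\]
and that $2/5$ is the best exponent. Thus the faint part of the Born--Jordan picture carries little energy, whatever the signal. For the Wigner distribution the supremum of the left-hand side over $f$ equals $1$ for every $\lambda$.

The Born--Jordan operator with symbol $a$ is defined by $\langle \mathrm{Op}_{BJ}(a)g,f\rangle=\langle a,Q(f,g)\rangle$, $f,g\in\cS$. Duality, the closed graph theorem and the known range $2\leq p<\infty$ give the following consequence. For Weyl operators boundedness fails as soon as $r>2$ \cite{simon}.

\begin{corollary}
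If $1<r<8/3$, then $\mathrm{Op}_{BJ}(a)$ is bounded on $L^2(\R^2)$ for every $a\in L^r(\R^4)$. If $r>8/3$, it is unbounded for some $a\in L^r(\R^4)$.
\end{corollary}

The negative half of Theorem \ref{teo1} is a special case of an obstruction which affects every decaying product kernel.

\begin{theorem}\label{teo2}
Let $d\geq2$ and let $\Phi\in L^\infty(\R)\setminus\{0\}$ tend to $0$ at infinity. If $p\geq1$ and $Q_\Phi f\in L^p(\rdd)$ for every $f\in L^2(\rd)$, then $p\geq 4d/(2d+1)$.
\end{theorem}

The exponent has a simple meaning. Take two Gabor atoms at distance $L$ whose offset lies on the cone. Their interference is not removed by the kernel: it is spread, with height $1/L$, along a tube of length $L$. We arrange $L^{2d-1}$ pairs of atoms whose tubes fill a region of volume $L^{2d}$. After the signals are normalized, the resulting pattern has height $L^{-d-1/2}$. Theorem \ref{teo1} says that for $d=2$ no signal does worse by a power of $L$.

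In higher dimensions we obtain one half of the largest gain in $1/p$ allowed by Theorem \ref{teo2}.

\begin{theorem}\label{teo3}
Let $d\geq2$ and let $\Phi$ be admissible. Then \eqref{main} holds for $8d/(4d+1)<p\leq2$.
\end{theorem}

If $p_d$ is the infimum of the exponents for which $Q$ satisfies \eqref{main}, we therefore have
\[
p_2=\frac85,\qquad \frac1{8d}\leq\frac1{p_d}-\frac12\leq\frac1{4d}\quad(d\geq3).
\]
We do not settle the endpoint $p=8/5$, nor the value of $p_d$ for $d\geq3$, which we expect to be $4d/(2d+1)$. In dimension one the cone is a pair of lines and the problem is much simpler; see Remark \ref{rem}.

The main new tool is Proposition \ref{bil}. It bounds the product of two operators by the time that a certain flow spends in the supports of their spreading functions. To pass from this bilinear estimate to a linear one we borrow two devices from Fourier restriction theory, the Whitney decomposition of \cite{tvv} and the induction on scales of \cite{bg}. The proof of Theorem \ref{teo3} also uses a commutator argument in the spirit of Kato's theory of smooth operators \cite{kato}.

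\medskip
Section 2 fixes the notation and reduces \eqref{main} to an operator estimate. Section 3 contains the bilinear estimate. The positive part of Theorem \ref{teo1} is proved in Section 4, Theorem \ref{teo3} in Section 5, and Theorem \ref{teo2} in Section 6.

\section{Preliminaries}
\subsection{Notation}
For $\zeta=(y,\eta)$ and $\zeta'=(y',\eta')$ in $\rdd$ we set
\[
\sigma(\zeta,\zeta')=\eta\cdot y'-y\cdot\eta',\qquad \kappa(\zeta)=y\cdot\eta,\qquad R\zeta=(y,-\eta),
\]
so that
\begin{equation}\label{polar}
\kappa(\zeta+\zeta')=\kappa(\zeta)+\sigma(\zeta,R\zeta')+\kappa(\zeta').
\end{equation}
The symplectic Fourier transform $a_\sigma(\zeta)=\Fs a(\zeta)=\int e^{-2\pi i\sigma(\zeta,z)}a(z)\,dz$ is a unitary involution of $L^2(\rdd)$. On the line, $\widehat h(t)=\int e^{-2\pi its}h(s)\,ds$. Inner products are antilinear in the second argument. The operator norm is $\|\cdot\|$ and the Hilbert--Schmidt norm is $\|\cdot\|_{\HS}$. We write $A\lesssim B$ for $A\leq CB$, and $A\asymp B$ if also $B\lesssim A$.

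\subsection{Time-frequency shifts and spreading functions \cite{folland}}
The unitary operators $\rho(\zeta)f(x)=e^{2\pi i\eta\cdot(x-y/2)}f(x-y)$ satisfy $\rho(\zeta)\rho(\zeta')=e^{\pi i\sigma(\zeta,\zeta')}\rho(\zeta+\zeta')$. The cross-ambiguity function is
\[
A(f,g)(\zeta)=\Fs W(f,g)(\zeta)=\langle f,\rho(\zeta)g\rangle .
\]
For $F\in L^2(\rdd)$, the operator $\rho(F)=\int F(\zeta)\rho(\zeta)\,d\zeta$ with \emph{spreading function} $F$ satisfies $\|\rho(F)\|_{\HS}=\|F\|_2$ and $\rho(F)^*=\rho(F^*)$, where $F^*(\zeta)=\overline{F(-\zeta)}$. Moreover
\begin{equation}\label{prod}
\rho(F)\rho(G)^*=\rho(H),\qquad H(v)=\int F(\zeta)\overline{G(\zeta-v)}e^{\pi i\sigma(\zeta,v)}\,d\zeta .
\end{equation}
For $M\in GL(d,\R)$, the map
\begin{equation}\label{gl}
(y,\eta)\mapsto(My,M^{-T}\eta)
\end{equation}
preserves $\sigma$, $\kappa$ and Lebesgue measure. Composition with this map commutes with $\Fs$, and it turns $\rho(F)$ into a unitarily equivalent operator.

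\subsection{Reduction to an operator estimate}
For $\Lambda\geq1$ let
\[
\cB_\Lambda=\{a:\ \|a\|_{L^\infty(\rdd)}\leq1,\ \|a\|_{L^1(\rdd)}\leq\Lambda\}.
\]
This class is invariant under \eqref{gl} and under multiplication by indicator functions, and its elements satisfy $\|a\|_2^2\leq\Lambda$.

A \emph{cut-off of width} $\mu\geq1$ is a smooth function $\Phi$ supported in $[-\mu,\mu]$ with $\|\Phi^{(k)}\|_\infty\leq C_k$ for all $k$. In Sections 2--5 implicit constants may depend on $d$, on the $C_k$ and on a small number $\eps>0$, but not on $\mu$ or $\Lambda$.

\begin{lemma}\label{red}
Let $0\leq\theta<1/2$. Suppose that for every $\eps>0$ we have
\begin{equation}\label{restr}
\|\rho(\Phi(\kappa)a_\sigma)\|\lesssim\mu^{1/2}\Lambda^{\theta+\eps}
\end{equation}
whenever $1\leq\mu\leq\Lambda$, $a\in\cB_\Lambda$ and $\Phi$ is a cut-off of width $\mu$. Then \eqref{main} holds for every admissible $\Phi$ and $1/(1-\theta)<p\leq2$.
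\end{lemma}

\begin{proof}
For $\mu>\Lambda$ the Hilbert--Schmidt norm already gives \eqref{restr}. If $\Phi$ is admissible, a dyadic partition of unity yields $\overline\Phi=\sum_{k\geq1}2^{-\gamma k}\Phi_k$, where $\Phi_k$ is a cut-off of width $2^k$ with uniform constants. Let $\|f\|_2=\|g\|_2=1$. Since $\gamma>1/2$,
\[
|\langle a,Q_\Phi(f,g)\rangle|=|\langle\rho(\overline\Phi(\kappa)a_\sigma)g,f\rangle|\lesssim\Lambda^{\theta+\eps},\qquad a\in\cB_\Lambda .
\]
The set $E_\lambda=\{|Q_\Phi(f,g)|>\lambda\}$ has finite measure, because $\|Q_\Phi(f,g)\|_2\leq\|\Phi\|_\infty$. Taking $a=\one_{E_\lambda}Q_\Phi(f,g)/|Q_\Phi(f,g)|$ we get $\lambda|E_\lambda|\lesssim\max(1,|E_\lambda|)^{\theta+\eps}$. Hence $|E_\lambda|\lesssim\lambda^{-1/(1-\theta-\eps)}$ for $\lambda\leq1$. On $E_1$ we use the $L^2$ bound, and the lemma follows.
\end{proof}

\subsection{Almost orthogonality and localization}
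We will use the following elementary relative of the Cotlar--Stein lemma. It will be applied to series which converge in Hilbert--Schmidt norm, through their finite partial sums.

\begin{lemma}\label{ao}
Let $T_j$ be finitely many bounded operators on a Hilbert space. Let $\sim$ be a symmetric and reflexive relation in which each index is related to at most $D$ indices. Then
\[
\Big\|\sum_jT_j\Big\|^2\leq D^2\max_j\|T_j\|^2+\Big\|\sum_{j\not\sim k}T_j^*T_k\Big\|+D\Big(\sum_{j\not\sim k}\|T_jT_k^*\|^2\Big)^{1/2}.
\]
\end{lemma}

\begin{proof}
In the expansion of $\|\sum T_jf\|^2$, with $\|f\|=1$, the unrelated pairs give the second term. The related pairs contribute at most $D\sum\|T_jf\|^2\leq D\|VV^*\|$, where $Vf=(T_jf)_j$. Now $VV^*$ is the block matrix $(T_jT_k^*)$. Its entries with $j\sim k$ form a matrix of norm at most $D\max\|T_j\|^2$, by Schur's test. The remaining matrix is bounded by the $\ell^2$ sum of the norms of its entries.
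\end{proof}

\begin{lemma}\label{loc}
Let $n=\lceil(2d+2)/\eps\rceil$ and $1\leq L\leq C_0\Lambda^{1/2}$. Let $m\in C^n(\rdd)$ be supported in $|\zeta|\leq C_0L$, with $|\partial^\alpha m|\leq C_0L^{|\alpha|}$ for $|\alpha|\leq n$. Then for $a\in\cB_\Lambda$,
\[
\|\rho(ma_\sigma)\|^2\lesssim1+\sup_\Omega\|\rho(m(a\one_\Omega)_\sigma)\|^2,
\]
where $\Omega$ runs over the cubes of side $r=2C_0L\Lambda^\eps$, and the constant may depend on $C_0$.
\end{lemma}

\begin{proof}
We have $\rho(ma_\sigma)=\int a(z)M_z\,dz$ with $M_z=\rho(m\,e^{-2\pi i\sigma(\cdot,z)})$. By \eqref{prod}, $M_zM_{z'}^*=\rho(H)$, where $H$ is supported in $|v|\leq2C_0L$ and
\[
|H(v)|=\Big|\int m(\zeta)\overline{m(\zeta-v)}e^{-2\pi i\sigma(\zeta,z-z'-v/2)}\,d\zeta\Big| .
\]
If $|z-z'|\geq r$, then $|z-z'-v/2|\geq r/2$, and $n$ integrations by parts give
\[
\|M_zM_{z'}^*\|\leq\|H\|_2\lesssim L^{3d}\Lambda^{-\eps n}\lesssim\Lambda^{-2}.
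\]
Replacing $m$ by $m^*$ gives the same bound for $M_z^*M_{z'}$. Tile $\rdd$ by a grid of cubes of side $r$, and apply Lemma \ref{ao} with touching cubes related. Since $\|a\|_1\leq\Lambda$, the unrelated pairs contribute $O(1)$.
\end{proof}

\section{Time-frequency analysis near the cone}
We begin with an uncertainty inequality for $\Fs$.

\begin{lemma}\label{unc}
Let $e\in\rdd\setminus\{0\}$ and let $\Sigma\subset\{w:|\sigma(w,e)|\leq2\mu\}$ be a Borel set. Suppose that $|\{t\in\R:w+te\in\Sigma\}|\leq\delta$ for every $w$. Then $\|\one_\Sigma\Fs\one_\Sigma\|\leq4\mu\delta$.
\end{lemma}

\begin{proof}
Complete $e$ to a symplectic basis, with $\sigma(e^*,e)=1$, and write $w=te+be^*+v$, where $v$ is $\sigma$-orthogonal to $e$ and $e^*$. Then $dw=dt\,db\,dv$, $b=\sigma(w,e)$, and
\[
\sigma(w,w')=bt'-tb'+\sigma(v,v').
\]
Let $u_1,u_2\in L^1\cap L^2$ vanish outside $\Sigma$, and set $U_i(b,b',v)=\int u_i(t,b,v)e^{-2\pi itb'}dt$. With $I=[-2\mu,2\mu]$ we have
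\[
\langle\Fs u_1,u_2\rangle=\int_{I\times I}\iint U_1(b,b',v)\overline{U_2(b',b,v')}e^{2\pi i\sigma(v,v')}\,dv\,dv'\,db\,db' .
\]
By Plancherel's theorem in $v$ and the Cauchy--Schwarz inequality, this is bounded by the product of the norms of $U_1$ and $U_2$ in $L^2(I\times I\times\R^{2d-2})$. Finally $|U_i(b,b',v)|^2\leq\delta\int|u_i(t,b,v)|^2dt$, so the squares of these norms are at most $4\mu\delta\|u_i\|_2^2$.
\end{proof}

For $F,G\in L^2(\rdd)$ and $P\in\rdd$ put $u_P(w)=F(P/2+w)G(P/2-w)$. Then $\int\|u_P\|_2^2\,dP=\|F\|_2^2\|G\|_2^2$, and
\begin{equation}\label{four}
\|\rho(F)\rho(G)^*\|_{\HS}^2=\int_{\rdd}\langle\Fs u_P,u_P\rangle\,dP .
\end{equation}
By density it is enough to check this for $F,G\in L^1\cap L^2$. In that case \eqref{prod} shows that the left-hand side equals
\[
\iiint F(\zeta)G(\zeta'-v)\overline{F(\zeta')G(\zeta-v)}e^{\pi i\sigma(\zeta-\zeta',v)}\,d\zeta\,d\zeta'\,dv,
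\]
and the measure preserving substitution $\zeta=P/2+w$, $\zeta'=P/2+w'$, $v=w+w'$ gives \eqref{four}.

By \eqref{polar} we also have
\begin{equation}\label{pm}
\kappa(P/2\pm w)=\kappa(w)+\tfrac14\kappa(P)\pm\tfrac12\sigma(w,RP).
\end{equation}

\begin{proposition}\label{bil}
Let $F,G\in L^2(\rdd)$ vanish outside the Borel sets $S,S'\subset\{|\kappa|\leq\mu\}$, respectively. Suppose that for all $\zeta\in S$, $\zeta'\in S'$ with $P=\zeta+\zeta'\neq0$,
\[
\big|\{t\in\R:\ \zeta+tRP\in S,\ \zeta'-tRP\in S'\}\big|\leq\delta .
\]
Then $\rho(F)\rho(G)^*$ and $\rho(F)^*\rho(G)$ have Hilbert--Schmidt norm at most $2\sqrt{\mu\delta}\,\|F\|_2\|G\|_2$.
\end{proposition}

\begin{proof}
The function $u_P$ vanishes outside $\Sigma=(S-P/2)\cap(P/2-S')$. By \eqref{pm} we have $|\sigma(w,RP)|\leq2\mu$ on $\Sigma$. So Lemma \ref{unc} applies with $e=RP$, and \eqref{four} gives the first bound. The second is the first for $F^*$ and $G^*$, since $-S$ and $-S'$ satisfy the same hypothesis.
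\end{proof}

\section{Integrability in dimension two}
Let $d=2$, $1\leq\mu\leq\Lambda$, and let $\Phi$ be a cut-off of width $\mu$. We prove \eqref{restr} with $\theta=3/8$.

Fix smooth functions $\psi,\chi\geq0$, supported in $[1/2,2]$ and $[-2/3,2/3]$ respectively, such that $\sum_{j\in\Z}\psi(2^{-j}t)=1$ for $t>0$ and $\sum_{i\in\Z}\chi(t-i)=1$ for all $t$. For a bounded function $\phi$ on $\R$ define
\[
m_\phi(\zeta)=\Phi(\kappa(\zeta))\,\psi(y_1)\,\psi(\eta_2)\,\phi(y_2/y_1),\qquad T_\phi(a)=\rho(m_\phi a_\sigma).
\]
The following lemma is special to dimension two.

\begin{lemma}\label{sector}
Suppose that the supports of $\phi$ and $\phi'$ are at distance at least $s\geq32\mu$. Then $T_\phi(a)T_{\phi'}(a)^*$ and $T_\phi(a)^*T_{\phi'}(a)$ have norm at most
\[
8\mu s^{-1/2}\|m_\phi a_\sigma\|_2\|m_{\phi'}a_\sigma\|_2 .
\]
\end{lemma}

\begin{proof}
Let $\zeta\in S=\operatorname{supp}m_\phi$ and $\zeta'\in S'=\operatorname{supp}m_{\phi'}$. Substituting $\eta_1=(\kappa(\zeta)-y_2\eta_2)/y_1$, and likewise for $\eta_1'$, we find
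\[
\sigma(\zeta,\zeta')=(y_1'\eta_2+y_1\eta_2')\Big(\frac{y_2'}{y_1'}-\frac{y_2}{y_1}\Big)+\kappa(\zeta)\frac{y_1'}{y_1}-\kappa(\zeta')\frac{y_1}{y_1'} .
\]
As $y_1,y_1',\eta_2,\eta_2'\in[1/2,2]$, we get $|\sigma|\geq s/2-8\mu\geq s/4$ on $S\times S'$.

Let $P=\zeta+\zeta'$. The polynomial $h(t)=\kappa(\zeta+tRP)$ has degree at most two, and by \eqref{polar}
\[
h'(t)=\sigma(\zeta+tRP,P)=\sigma(\zeta+tRP,\zeta'-tRP).
\]
The set of times in Proposition \ref{bil} is therefore contained in $\{|h|\leq\mu,\ |h'|\geq s/4\}$. This is a union of at most two intervals, each of length at most $8\mu/s$. So we can take $\delta=16\mu/s$.
\end{proof}

\begin{proposition}\label{one}
For $a\in\cB_\Lambda$ we have $\|T_1(a)\|^2\lesssim\mu\Lambda^{3/4+2\eps}$.
\end{proposition}

\begin{proof}
Let $n$ be as in Lemma \ref{loc}. Denote by $\cC(N)$ the set of $\phi\in C^n(\R)$ which are supported in an interval of length $2N$ and satisfy $|\phi^{(l)}|\leq N^{-l}$ for $0\leq l\leq n$. For $64\mu\leq N\leq64\Lambda$ put
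\[
X(N)=\sup\{\|T_\phi(a)\|^2:\ \phi\in\cC(N),\ a\in\cB_\Lambda\}<\infty .
\]

\emph{Step 1: localization.} Let $\phi\in\cC(N)$ be supported in $[t_0-N,t_0+N]$, and set $L=N^{1/2}$. The change of variables
\[
\tilde y=\big(Ly_1,\ (y_2-t_0y_1)/L\big),\qquad\tilde\eta=\big((\eta_1+t_0\eta_2)/L,\ L\eta_2\big)
\]
has the form \eqref{gl}. It turns $m_\phi$ into
\[
\Phi(\tilde y\cdot\tilde\eta)\,\psi(\tilde y_1/L)\,\psi(\tilde\eta_2/L)\,\phi(t_0+N\tilde y_2/\tilde y_1).
\]
On the support of this function we have $\tilde y_1\asymp\tilde\eta_2\asymp L$, $|\tilde y_2|\leq\tilde y_1$ and $|\tilde\eta_1|\leq\mu/\tilde y_1+\tilde\eta_2\lesssim L$. Its derivatives of order $l\leq n$ are $O(L^l)$. We apply Lemma \ref{loc} and return to the original variables. This gives
\[
\|T_\phi(a)\|^2\lesssim1+\sup_b\|T_\phi(b)\|^2,
\]
where $b$ runs over the elements of $\cB_\Lambda$ supported in a set of measure $r^4$, with $r\asymp N^{1/2}\Lambda^\eps$. Such a function satisfies
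\begin{equation}\label{b2}
\|b\|_2^2\leq\min(\Lambda,r^4)\leq\Lambda^{3/4}r\lesssim N^{1/2}\Lambda^{3/4+\eps}.
\end{equation}

\emph{Step 2: induction on $N$.} Let $K\geq2$ be a constant, to be chosen. If $N<64K\mu$, the Hilbert--Schmidt bound and \eqref{b2} give $X(N)\leq C_K\mu\Lambda^{3/4+\eps}$.

If $N\geq64K\mu$, we split $\phi$ into $O(K)$ pieces $\phi_i(t)=\phi(t)\chi(Kt/N-i)$. Up to a factor which depends only on $n$, they belong to $\cC(N/K)$. For $|i-k|\geq2$ their supports are at distance at least $N/(2K)\geq32\mu$. We apply Lemma \ref{ao} with the relation $|i-k|\leq1$, and Lemma \ref{sector} to the unrelated pairs. We obtain
\[
\|T_\phi(b)\|^2\lesssim X(N/K)+C_K\,\mu N^{-1/2}\|b\|_2^2 .
\]
The factor $N^{-1/2}$ exactly cancels the factor $N^{1/2}$ in \eqref{b2}. Hence
\[
X(N)\leq C_*X(N/K)+C_K'\,\mu\Lambda^{3/4+\eps},
\]
with $C_*\geq2$ independent of $K$. Choose $K=C_*^{1/\eps}$ and iterate, starting from $N=64\Lambda$. The number $k$ of steps satisfies $K^k\leq\Lambda$, so that $C_*^k\leq\Lambda^\eps$. Therefore
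\begin{equation}\label{X}
X(64\Lambda)\lesssim\mu\Lambda^{3/4+2\eps}.
\end{equation}

\emph{Step 3: the whole line.} Let $N=64\Lambda$ and $\chi_i(t)=\chi(t/N-i)$. Let $Z\subset\Z$ be finite, and for $I\subset\Z$ set
\[
\chi_I=\sum_{i\in I\cap Z}\chi_i,\qquad c_I=\|m_{\chi_I}a_\sigma\|_2 .
\]
For any family of disjoint sets $I$ we have $\sum c_I^2\lesssim\Lambda$. We apply Lemma \ref{ao} to the operators $T_{\chi_i}(a)$, $i\in Z$, with the relation $|i-k|\leq1$. The first term is controlled by \eqref{X}. By Lemma \ref{sector}, the third is $O(\mu N^{-1/2}\Lambda)$.

For the second term we use the Whitney decomposition of $\{(i,k):|i-k|\geq2\}$. This set is the disjoint union, over $l\geq0$, of the products $I\times J$ of dyadic blocks of $2^l$ integers which are not adjacent but have adjacent parents. Each $I$ has at most three partners $J$, and the supports of $\chi_I$ and $\chi_J$ are at distance at least $2^lN/2$. By Lemma \ref{sector} the second term is at most a constant times
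\[
\sum_{l\geq0}\mu(2^lN)^{-1/2}\sum_{\#I=2^l}c_I^2\lesssim\mu\Lambda^{1/2}.
\]
Letting $Z$ increase to $\Z$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{teo1}]
Let $a\in\cB_\Lambda$. By \eqref{gl} with $M=\mathrm{diag}(\pm1,\pm1)$, it is enough to estimate the part of $\Phi(\kappa)a_\sigma$ which lies in $\{y_1>0,\ \eta_2>0\}$. This part equals $\sum_{j\in\Z^2}F_j$, where
\[
F_j=\Phi(\kappa)\,\psi(2^{-j_1}y_1)\,\psi(2^{-j_2}\eta_2)\,a_\sigma,\qquad\sum_j\|F_j\|_2^2\lesssim\Lambda .
\]
Proposition \ref{one} and \eqref{gl} with $M=\mathrm{diag}(2^{-j_1},2^{j_2})$ give $\|\rho(F_j)\|^2\lesssim\mu\Lambda^{3/4+2\eps}$ for every $j$.

We claim that Proposition \ref{bil} applies to $F_j$ and $F_k$ with $\delta=4\cdot2^{-|j-k|_\infty}$. Suppose for instance that $j_1-k_1=|j-k|_\infty$. The coordinate $y_1$ of the point $\zeta'-tRP$ moves with speed at least $2^{j_1-1}$, and it has to stay in $[0,2^{k_1+1}]$. This proves the claim in this case. In the other cases we exchange $j$ and $k$, or use the coordinate $\eta_2$.

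We now apply Lemma \ref{ao} with the relation $|j-k|_\infty\leq D_0:=1+4\log_2\Lambda$, and get
\begin{align*}
\Big\|\sum_j\rho(F_j)\Big\|^2&\lesssim D_0^4\,\mu\Lambda^{3/4+2\eps}+D_0^2\,\mu^{1/2}\Lambda\sum_{|l|_\infty>D_0}2^{-|l|_\infty/2}\\
&\lesssim\mu\Lambda^{3/4+3\eps}.
\end{align*}
Since $\eps$ is arbitrary, \eqref{restr} holds with $\theta=3/8$, and Lemma \ref{red} gives \eqref{main} for $8/5<p\leq2$. The second assertion is the case $d=2$ of Theorem \ref{teo2}, which is proved in Section 6.
\end{proof}

\begin{remark}\label{rem}\rm
For $d=1$ there is no angular variable. After a dilation, Lemma \ref{loc} applies to $m=\Phi(y\eta)\psi(y)$ with $L=\mu^{1/2}$, and gives $\|\rho(ma_\sigma)\|^2\lesssim\mu\Lambda^{2\eps}$. The summation over scales just performed then yields \eqref{main} for all $1<p\leq2$. For $d\geq3$, on the other hand, $\sigma(\zeta,\zeta')$ vanishes on many pairs of well separated directions of the cone, even after signs have been fixed. This is where the above proof stops.
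\end{remark}

\section{Integrability in higher dimensions}
Let $d\geq2$ and let $\Phi$ be a cut-off of width $\mu$. For $P\in\rdd$ set
\begin{gather*}
\Psi_P(w)=\Phi(\kappa(P/2+w))\,\Phi(\kappa(P/2-w)),\\
\Sigma_P=\{w:\ |\kappa(P/2+w)|\leq\mu,\ |\kappa(P/2-w)|\leq\mu\}.
\end{gather*}

\begin{lemma}\label{smooth}
For $N\geq1$ we have, uniformly in $P$,
\[
\big\|\one_{\{|\kappa|\geq N\}}\,\Fs\overline{\Psi_P}\Fs\,\one_{\Sigma_P}\big\|\lesssim\mu^{3/2}N^{-1/2+\eps}.
\]
\end{lemma}

\begin{proof}
Put $c=\kappa(P)/4$, $U(w)=\kappa(w)+c$ and $\ell(w)=\sigma(w,RP)$. By \eqref{pm} we have $|U|\leq\mu$ and $|\ell|\leq2\mu$ on $\Sigma_P$.

Suppose first that $|c|>N^{1-\eps}/2$. The polynomial $t\mapsto U(w+tRP)$ has leading term $-4ct^2$. So Lemma \ref{unc} applies to $\Sigma_P$ with $\delta\lesssim(\mu/|c|)^{1/2}$. Since $\Psi_P$ is bounded and vanishes outside $\Sigma_P$, the estimate follows.

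Suppose now that $|c|\leq N^{1-\eps}/2$. Regard $U$ and $\ell$ as multiplication operators, write $w=(x,\omega)$, and consider the commuting operators
\[
B=\Fs U\Fs=c+\frac1{4\pi^2}\nabla_x\cdot\nabla_\omega,\qquad Y=\Fs\ell\Fs=\frac1{2\pi i}RP\cdot\nabla .
\]
By \eqref{pm}, $\Fs\overline{\Psi_P}\Fs=\Gamma^0(B,Y)$, where $\Gamma^0(s,t)=\overline{\Phi(s+t/2)\Phi(s-t/2)}$. This function is supported in $[-2\mu,2\mu]^2$ and each of its derivatives is $O(1)$.

Let $\Gamma$ be $\Gamma^0$ or one of its derivatives. We indicate partial derivatives by subscripts, and write $\Gamma$ for $\Gamma(B,Y)$. After conjugation by $\Fs$, the chain rule gives
\begin{equation}\label{c1}
\begin{split}
U\Gamma={}&\Gamma U+\Gamma_1[U,B]+\Gamma_2[U,Y]\\
&+\frac1{4\pi^2}\big(\Gamma_{11}(B-c)+\Gamma_{12}Y+4c\,\Gamma_{22}\big).
\end{split}
\end{equation}
Let $g(s)=\mu\arctan(s/\mu)$. Again by the chain rule,
\begin{equation}\label{c2}
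\begin{split}
[U,B]g'(U)&=[g(U),B]-\frac1{4\pi^2}(U-c)g''(U),\\
[U,Y]g'(U)&=[g(U),Y].
\end{split}
\end{equation}
All these operators preserve $\cS(\rdd)$, and the identities hold there. We note that $|g''|\leq g'\leq1$, and that $g(s)$, $sg'(s)$ and $sg''(s)$ are $O(\mu)$.

Let $\Pi$ be multiplication by the indicator function of $\{|U|\geq N/2\}$, and put $\nu(\Gamma)=\|\Pi\,\Gamma g'(U)^{1/2}\|$. Then
\[
\nu(\Gamma)^2=\|\Pi\,\Gamma g'(U)\Gamma^*\Pi\|\leq\frac2N\|\Pi\,U\Gamma g'(U)\Gamma^*\Pi\|.
\]
We insert \eqref{c1} and \eqref{c2} and expand the commutators with $g(U)$. Each factor $B$ or $Y$ then stands next to $\Gamma^*$ or to a derivative of $\Gamma$, and so costs $O(\mu)$. Thus the terms without the explicit factor $c$ have norm $O(\mu^2)$. The other terms are constant multiples of $c\,\Pi\,\Gamma'h(U)\Gamma^*\Pi$, with $\Gamma'\in\{\Gamma_1,\Gamma_{11},\Gamma_{22}\}$ and $|h|\leq g'$. Their norms are $O(|c|\nu(\Gamma')\nu(\Gamma))$.

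Setting $\nu_k=\max_{|\alpha|\leq2k}\nu(\partial^\alpha\Gamma^0)$, we obtain $\nu_k^2\lesssim\mu^2N^{-1}+N^{-\eps}\nu_{k+1}\nu_k$, with constants depending on $k$. Hence
\[
\nu_k\lesssim\mu N^{-1/2}+N^{-\eps}\nu_{k+1}.
\]
Since $\nu_k\lesssim1$, after $\lceil1/\eps\rceil$ iterations we get $\nu_0\lesssim\mu N^{-1/2}$. This proves the lemma, because $|\kappa|\geq N$ implies $|U|\geq N/2$, and $g'(U)\geq1/2$ on $\Sigma_P$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{teo3}]
Let $a\in\cB_\Lambda$, $F=\Phi(\kappa)a_\sigma$, and
\[
h_P(w)=\int a(z+w/2)\,a(z-w/2)\,e^{-2\pi i\sigma(P,z)}\,dz .
\]
In \eqref{four} with $G=F$ we have $u_P=\Psi_P\Fs h_P$. Therefore
\begin{equation}\label{s4}
\|\rho(F)\|^4\leq\|\rho(F)\rho(F)^*\|_{\HS}^2=\int\big\langle h_P,\Fs\overline{\Psi_P}\Fs\one_{\Sigma_P}u_P\big\rangle\,dP,
\end{equation}
where $\int\|u_P\|_2^2\,dP\lesssim\Lambda^2$.

By Plancherel's theorem in $P$,
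\[
J(N):=\int\|\one_{\{|\kappa|\leq N\}}h_P\|_2^2\,dP=\iint_{|\kappa(z-z')|\leq N}|a(z)|^2|a(z')|^2\,dz\,dz'\leq\Lambda^2 .
\]
The Fourier transform of $e^{2\pi it\kappa}$ has constant modulus $|t|^{-d}$, so that
\[
\Big|\iint e^{2\pi it\kappa(z-z')}|a(z)|^2|a(z')|^2\,dz\,dz'\Big|\leq\min(\Lambda^2,|t|^{-d}\Lambda).
\]
Choose $\phi\in\cS(\R)$ with $\phi\geq\one_{[-1,1]}$ and write $\phi(\kappa/N)=N\int\widehat\phi(Nt)e^{2\pi it\kappa}dt$. Since $d\geq2$, we find
\[
J(N)\lesssim N\int_\R\min(\Lambda^2,|t|^{-d}\Lambda)\,dt\lesssim N\Lambda^{2-1/d}.
\]

We now split $h_P$ in \eqref{s4} according to the regions $|\kappa|<1$ and $N\leq|\kappa|<2N$, $N=1,2,4,\dots$ On the first region we use the boundedness of $\Psi_P$, and on the others Lemma \ref{smooth}. This gives
\[
\|\rho(F)\|^4\lesssim\mu^{3/2}\Lambda\sum_NN^{-1/2+\eps}J(2N)^{1/2}\lesssim\mu^{3/2}\Lambda^{2-\frac1{2d}+\eps}.
\]
Thus \eqref{restr} holds with $\theta=\frac12-\frac1{8d}$, and Lemma \ref{red} concludes the proof.
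\end{proof}

\section{Negative results (proof of Theorem \ref{teo2})}
We first construct the family of tubes described in the Introduction. Let $e_1,e_2$ be the first two basis vectors of $\rd$, and put $e=(e_1,e_2)$ and $w_0=(e_2,-e_1)$. The form $\beta(u,v)=\sigma(u,Rv)$ is symmetric and nondegenerate, and
\[
\kappa(e)=\kappa(w_0)=\beta(e,w_0)=0,\qquad\sigma(e,w_0)=2 .
\]
Near $w_0$ the set $S=\{w:\kappa(w)=\beta(w,e)=0\}$ is a manifold of dimension $2d-2$. Its tangent space at $w_0$ is $V=\{v:\beta(v,w_0)=\beta(v,e)=0\}$, which contains $e$ and $w_0$. By \eqref{polar},
\begin{equation}\label{null}
\kappa(se-w)=0\qquad\text{for all }s\in\R,\ w\in S .
\end{equation}

\begin{lemma}\label{diffeo}
If $t_0\notin\{0,\pm1/2\}$, the map
\[
\Xi:\R\times S\times\R\to\rdd,\qquad\Xi(s,w,t)=\tfrac12(se+w)-tR(se-w),
\]
is a local diffeomorphism at $(0,w_0,t_0)$.
\end{lemma}

\begin{proof}
The range of the differential is spanned by $(1-2t_0R)e$, $(1+2t_0R)V$ and $Rw_0$. The invertible map $1-2t_0R$ sends these to $(1+4t_0^2)e-4t_0Re$, $V$ and $Rw_0-2t_0w_0$. It is therefore enough to see that $Re$ and $Rw_0$ are independent modulo $V$. This holds because the map $v\mapsto(\beta(v,w_0),\beta(v,e))$ sends them to $(-2,0)$ and $(0,2)$.
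\end{proof}

\begin{proof}[Proof of Theorem \ref{teo2}]
By polarization, $Q_\Phi(f,g)\in L^p$ for all $f,g\in L^2$. Since $Q_\Phi$ is continuous with values in $L^2$, the closed graph theorem and the uniform boundedness principle give \eqref{main}.

The distribution $\widehat\Phi$ cannot have finite support, because a nonzero exponential polynomial does not tend to $0$ at infinity. Choose $t_0\notin\{0,\pm1/2\}$ in its support. By Lemma \ref{diffeo} there is a bounded neighborhood $I\times S_0\times J$ of $(0,w_0,t_0)$ on which $\Xi$ is bi-Lipschitz and $|se-w|\asymp1$. Choose $\chi\in C_c^\infty(J)$ with $\langle\widehat\Phi,\chi\rangle=1$, and set
\[
\Psi(s)=\int\chi(t)e^{2\pi its}\,dt,\qquad h=\Phi\overline\Psi .
\]
Then $h\in L^1(\R)$ and $\widehat h(0)=1$.

Let $L$ be large. Choose $1/L$-separated families of $\asymp L$ points $s_j\in I$ and of $\asymp L^{2d-2}$ points $w_k\in S_0$. With $\varphi(x)=2^{d/4}e^{-\pi|x|^2}$ and independent random signs $\epsilon_j,\epsilon_k'$, let
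\[
f=\sum_j\epsilon_j\,\rho(Ls_je)\varphi,\qquad g=\sum_k\epsilon_k'\,\rho(Lw_k)\varphi,\qquad a=Q_\Psi(f,g).
\]
We will use the formula
\begin{equation}\label{gauss}
A(\rho(z)\varphi,\rho(w)\varphi)(\zeta)=e^{\pi i\sigma(z,w)}e^{-\pi i\sigma(\zeta,z+w)}e^{-\pi|\zeta-z+w|^2/2}.
\end{equation}
Its value at $\zeta=0$ and Schur's test show that $\|f\|_2\|g\|_2\lesssim L^{d-1/2}$ for every choice of signs.

\emph{The size of $a$.} The functions $G_t=\Fs[e^{2\pi it\kappa}e^{-\pi|\cdot|^2/2}]$, $t\in J$, form a bounded subset of $\cS(\rdd)$. By \eqref{gauss} and \eqref{polar},
\[
|a(z)|\leq\sum_{j,k}\int|\chi(t)|\,\big|G_t\big(z-L\Xi(s_j,w_k,t)\big)\big|\,dt .
\]
Hence $\|a\|_1\lesssim L^{2d-1}$. Now write $t=(l+u)/L$ with $l\in\Z$ and $0\leq u<1$. For fixed $u$, the points $L\Xi(s_j,w_k,t)$ with $t\in J$ are uniformly separated as $j,k,l$ vary. Since $dt=du/L$, we get $\|a\|_\infty\lesssim L^{-1}$. It follows that $\|a\|_{p'}\lesssim L^{-1+2d/p'}$, and \eqref{main} gives
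\begin{equation}\label{upper}
|\langle Q_\Phi(f,g),a\rangle|\lesssim L^{d-3/2+2d/p'}.
\end{equation}

\emph{The average of the pairing.} Put $\zeta_{jk}=L(s_je-w_k)$. By \eqref{gauss},
\[
\mathbb E\,\langle Q_\Phi(f,g),a\rangle=\sum_{j,k}\int h(\kappa(\zeta))e^{-\pi|\zeta-\zeta_{jk}|^2}\,d\zeta .
\]
We have $|\zeta_{jk}|\asymp L$, and $\kappa(\zeta_{jk})=0$ by \eqref{null}. A Gaussian integration then gives
\[
\int e^{2\pi it\kappa(\zeta)}e^{-\pi|\zeta-\zeta_{jk}|^2}d\zeta=(1+t^2)^{-d/2}\exp\Big(-\frac{\pi t^2|\zeta_{jk}|^2}{1+t^2}\Big).
\]
This function of $t$ is integrable, since $d\geq2$, and the term $(j,k)$ of the above sum is its integral against $\widehat h(t)$. As $\widehat h$ is bounded and continuous, with $\widehat h(0)=1$, that term equals $(1+o(1))/|\zeta_{jk}|$ as $L\to\infty$, uniformly in $j,k$. Therefore
\[
\operatorname{Re}\mathbb E\,\langle Q_\Phi(f,g),a\rangle\gtrsim L^{2d-2}.
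\]
Together with \eqref{upper}, this forces $2d/p'\geq d-1/2$, that is, $p\geq4d/(2d+1)$.
\end{proof}

\end{document}
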